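\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\CokJ}{\operatorname{Cok}J}

\title{Equivariant lifts of Pontryagin--Thom invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a finite group acts smoothly on a homotopy sphere, with a fixed point whose tangent representation is $V$. We show that the Pontryagin--Thom invariant of the sphere lifts to the $V$-th equivariant stable stem, provided that the $\alpha$-invariant vanishes or that $2$ is inverted. This answers a question of Kuhn, Quigley, and Wang about $C_p$-actions with two-dimensional fixed set. We also prove the converse in that case. The proof approximates the equivariant stem by the cohomotopy of finite Thom complexes.
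\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Symmetries of homotopy spheres}

Let $\Theta_n$, $n\geq 5$, be the finite group of oriented homotopy $n$-spheres. Kervaire and Milnor \cite{KM63} compared it with the stable stems through the \emph{Pontryagin--Thom invariant}
$$PT:\Theta_n\to \coker J_n=\pi_n(S^0)/\operatorname{im}J.$$
W.-C. Hsiang and W.-Y. Hsiang \cite{HH68} asked whether every homotopy sphere carries a nontrivial smooth circle action. This is open, as is the corresponding question for a cyclic group $C_p$ of given prime order. One approach to both questions is to find the conditions that an action imposes on $PT(\Sigma)$. Schultz \cite{Sch75} found such a condition: the image of $\Sigma$ in $\pi_n(F/O)$ must extend over a stunted lens space.

\subsection{Equivariant stable stems}

Let $G$ be a finite group and let $V$ be a real $G$-representation of dimension $n$. Forgetting the action gives a homomorphism
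$$\res_V:\pi_V^G(S^0)\to\pi_n(S^0),$$
which is well defined up to sign. Kuhn, Quigley, and Wang recently proved the following.

\begin{thm}[{\cite[Thm.~A]{KQW26}}]\label{Thm:KQW}
Let $p$ be an odd prime. Let $C_p$ act smoothly on $\Sigma\in\Theta_n$, with tangent representation $V$ at a fixed point. Assume either that $\dim V^{C_p}\neq 2$ or that $p\equiv 3,5 \bmod 8$. Then every $x\in\pi_n(S^0)_{(p)}$ representing $PT(\Sigma)_{(p)}$ lies in the image of $\res_V$.
\end{thm}

The exception has a geometric source. By work of Ewing \cite{Ewi76} and Schultz \cite{Sch79}, the normal eigenbundles of a two-dimensional fixed set can have nonzero Chern classes. In \cite[\S 1.4.2]{KQW26}, the authors leave open whether the conclusion holds for two-dimensional fixed sets at all odd primes. They also point out that their proof needs $p$ to be odd, and that its use of Smith theory keeps it from applying to groups such as $C_{pq}$. Their converse \cite[Thm.~B]{KQW26} assumes $4<2\dim V^{C_p}<n-1$, so it omits two-dimensional fixed sets as well.

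\subsection{Statement of main results}

Write $\alpha(\Sigma)\in KO_n$ for the Atiyah invariant of $\Sigma$. It has order at most two, and it vanishes unless $n\equiv 1,2 \bmod 8$.

\begin{thm}\label{Thm:Lift}
Let $G$ be any finite group acting smoothly on $\Sigma\in\Theta_n$ with a fixed point, and let $V$ be the tangent representation at that point. Then the odd-primary part of $PT(\Sigma)$ lies in the image of
$$\pi_V^G(S^0)\xrightarrow{\res_V}\pi_n(S^0)\to\coker J_n.$$
If $\alpha(\Sigma)=0$, then $PT(\Sigma)$ itself lies in this image.
\end{thm}

If $p$ is odd and $\dim V^{C_p}=2$, then $n$ is even. The image of $J$ in $\pi_n(S^0)_{(p)}$ is then zero, so $PT(\Sigma)_{(p)}$ has only one representative. The question above therefore has a positive answer.

\begin{cor}
Theorem \ref{Thm:KQW} holds for all odd primes and all dimensions of the fixed set.
\end{cor}

In the previously excluded case, the obstruction is complete.

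\begin{thm}\label{Thm:Two}
Let $G$ be cyclic of odd order $m>1$. Let $V=\R^2\oplus W$ have dimension $n\geq 6$, where $G$ acts trivially on $\R^2$ and freely on the unit sphere $S(W)$. For $\Sigma\in\Theta_n$, the following are equivalent.
\begin{enumerate}
\item There is a smooth $G$-action on $\Sigma$ with a fixed point whose tangent representation is $V$.
\item The odd-primary part of $PT(\Sigma)$ is represented by an element in the image of $\res_V$.
\item There are a smooth $G$-action on $\Sigma$ and an equivariant homeomorphism $\Sigma\to S^V$ which is a diffeomorphism near the fixed set.
\end{enumerate}
\end{thm}

\begin{rem}
The implication (1)$\Rightarrow$(3) shows that the normal bundles of Ewing and Schultz never make an additional homotopy sphere symmetric. If $\Sigma$ has a $C_p$-action with two-dimensional fixed set, then it has another, with the same tangent representation, whose fixed set has equivariantly trivial normal bundle.
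\end{rem}

We do not settle whether every homotopy sphere has a nontrivial action of $S^1$ or of $C_p$. We also do not know whether the hypothesis on $\alpha(\Sigma)$ can be dropped.

\subsection{Techniques: finite Thom complexes and the cokernel of $J$}

The proof of Theorem \ref{Thm:KQW} in \cite{KQW26} lifts a class from the equivariant space $F/O$ to the equivariant space $F$, and the normal bundle of the fixed set enters at that step. We perform the lift before passing to equivariant homotopy theory.

First, Borel constructions extend the normal invariant of $\Sigma$ over finite Thom complexes. This is a form of Schultz's condition; compare also \cite[Cor.~3.3]{KQW26}. Second, Sullivan's nonequivariant splitting of $F/O$ turns these extensions into stable cohomotopy classes. Third, the Segal conjecture shows that an extension over one sufficiently large finite complex forces an equivariant lift. For $G=C_p$, the relation between extensions and lifts appears in \cite[Thm.~C]{KQW26}. None of the three steps uses the fixed set beyond a single point.

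\subsection{Outline}
In Section \ref{Sec:Borel}, we extend the normal invariant over Thom complexes. In Section \ref{Sec:Lift}, we prove Theorem \ref{Thm:Lift}. In Section \ref{Sec:Two}, we construct actions and prove Theorem \ref{Thm:Two}.

\subsection{Conventions}
We write $SF$ for the space of stable self-equivalences of spheres of degree one. It is equivalent as a space to $Q_0S^0$, and we identify $\pi_n(SF)$ with $\pi_n(S^0)$. Let $q:SF\to F/O$ be the projection, and let $\nu(\Sigma)\in\pi_n(F/O)$ be the normal invariant of a degree one map $\Sigma\to S^n$. The map $q_*$ embeds $\coker J_n$ in $\pi_n(F/O)$ and takes $PT(\Sigma)$ to $\nu(\Sigma)$, up to sign. All our assertions concern membership in subgroups, so we suppress such signs.

\section{Normal invariants of Borel constructions}\label{Sec:Borel}

Fix a finite group $G$ and an $n$-dimensional orthogonal representation $V$. For a closed connected smooth manifold $E$ with a free smooth $G$-action, let
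$$T(E)=E_+\wedge_G S^V.$$
This is the Thom space of $E\times_G V\to E/G$, and it is a finite complex. A point of $E$ determines a fiber inclusion $S^n\to T(E)$.

\begin{defin}
Let $Y$ be a based space. A class in $\pi_n(Y)$ is \emph{$V$-extendible} if it extends over $T(E)$ for every such $E$.
\end{defin}

Maps of based spaces preserve $V$-extendible classes.

We will use the naturality of smooth normal invariants \cite{Bro72}. Let $f:M\to N$ be a homotopy equivalence of closed smooth manifolds, with normal invariant $\eta(f)\in[N,F/O]$. If $f$ is transverse to a closed submanifold $P\subset N$, then $\eta(f)|_P$ classifies the restricted normal map $f^{-1}(P)\to P$. When this restricted map is a homotopy equivalence, it determines its bundle data up to isomorphism, so $\eta(f)|_P$ is its normal invariant.

\begin{prop}\label{Prop:Borel}
If $G$ acts smoothly on $\Sigma$ with a fixed point whose tangent representation is $V$, then $\nu(\Sigma)\in\pi_n(F/O)$ is $V$-extendible.
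\end{prop}

\begin{proof}
Choose an invariant disk $D(V)\subset\Sigma$ centered at the fixed point. Collapsing its complement gives a smooth equivariant map $c:\Sigma\to S^V$ of degree one. We may take $c^{-1}(0)$ to be the center of the disk and $c$ to be a diffeomorphism near that point.

Given $E$, consider the map of closed manifolds
$$f=1\times_G c:E\times_G\Sigma\longrightarrow N:=E\times_G S^V.$$
It is a map of fiber bundles over $E/G$ and a homotopy equivalence on each fiber. Hence it is a homotopy equivalence, and it has a normal invariant $\eta(f)\in[N,F/O]$.

We restrict $\eta(f)$ to two submanifolds. The map $f$ covers the identity of $E/G$, so it is transverse to a fiber $S^V\subset N$, and over that fiber it is $c$. Thus $\eta(f)$ restricts to $\nu(\Sigma)$ on the fiber. Next, let $N_0=E\times_G\{0\}$ be the zero section. The map $f$ is transverse to $N_0$, and $f^{-1}(N_0)\to N_0$ is a diffeomorphism. Thus $\eta(f)|_{N_0}$ is null.

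It follows that $\eta(f)$ factors up to homotopy through $N/N_0$. The reflection of $S^V=S(V\oplus\R)$ in the last coordinate is equivariant and exchanges $0$ with $\infty$. It identifies $N/N_0$ with $T(E)$, and it identifies the fiber with the fiber inclusion, up to sign. Since $F/O$ is simply connected, free and based homotopy classes of maps into it agree. This gives the required extension.
\end{proof}

\section{Lifting to the equivariant stable stems}\label{Sec:Lift}

\subsection{From $F/O$ to stable cohomotopy}

We use the following consequence of the Adams conjecture, due to Sullivan. See \cite[Ch.~5]{MM79} and \cite[Ch.~V]{May77}.

\begin{thm}[Sullivan]\label{Thm:Sullivan}
For each prime $p$, there are a space $\CokJ$ and maps
$$i:\CokJ\to SF_{(p)},\qquad \gamma:BSO_{(p)}\to (F/O)_{(p)}$$
such that the product of $qi$ and $\gamma$ is an equivalence
$$\CokJ\times BSO_{(p)}\simeq (F/O)_{(p)}.$$
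Let $e:F/O\to BSO$ be the map defined by the $KO$-orientation of spin bundles, so that $e_*q_*:\pi_n(S^0)\to KO_n$ is the Hurewicz map for $n\geq 3$. For $p=2$, the composite $eqi$ is null and $e\gamma$ is an equivalence.
\end{thm}

Let $r_p:F/O\to SF_{(p)}$ be the composite of localization, projection to $\CokJ$, and $i$.

\begin{lem}\label{Lem:Rep}
Suppose that $p$ is odd or that $\alpha(\Sigma)=0$. Then the class
$$x_p=(r_p)_*\nu(\Sigma)\in\pi_n(S^0)_{(p)}$$
represents $PT(\Sigma)_{(p)}$.
\end{lem}

\begin{proof}
By Theorem \ref{Thm:Sullivan}, we have $\nu(\Sigma)_{(p)}=q_*x_p+\gamma_*b$ for a unique $b\in\pi_n(BSO)_{(p)}$. We must show that $b=0$.

The class $\nu(\Sigma)$ has finite order, so $b$ does as well. For odd $p$, the group $\pi_n(BSO)_{(p)}$ is torsion-free, and hence $b=0$.

For $p=2$, choose a stable framing of $\Sigma$ and let $y\in\pi_n(S^0)$ be its framed bordism class. Then $\nu(\Sigma)=q_*y$, and the $KO$-Hurewicz image of $y$ is $\alpha(\Sigma)$. Therefore
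$$e_*\gamma_*b=e_*\nu(\Sigma)=\alpha(\Sigma)=0.$$
Since $e\gamma$ is an equivalence, $b=0$.
\end{proof}

\subsection{From finite Thom complexes to equivariant maps}

We need Carlsson's solution of the Segal conjecture \cite{Car84}, in the pro-group form given by Adams, Haeberly, Jackowski, and May \cite{AHJM88}. Choose a model of $EG$ with finite skeleta $EG^{(k)}$ and with $EG^{(0)}=G$. Let $I$ be the augmentation ideal of the Burnside ring.

\begin{thm}[Segal conjecture]\label{Thm:Segal}
For a finite group $G$ and a finite based $G$-complex $X$, projection induces an isomorphism of pro-groups
$$\{\tilde\pi^0_G(X)/I^j\,\tilde\pi^0_G(X)\}_j\longrightarrow\{\tilde\pi^0_G(EG^{(k)}_+\wedge X)\}_k.$$
\end{thm}

We also use the isomorphism
\begin{equation}\label{Eqn:Free}
\tilde\pi^0(Y/G)\cong\tilde\pi^0_G(Y)
\end{equation}
for a based $G$-complex $Y$ which is free away from its basepoint \cite[Ch.~II]{LMS86}. Under this isomorphism, forgetting the action corresponds to pulling back along $Y\to Y/G$.

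\begin{lem}\label{Lem:Segal}
Every $V$-extendible class in $\pi_n(SF_{(p)})=\pi_n(S^0)_{(p)}$ lies in the image of $(\res_V)_{(p)}$.
\end{lem}

\begin{proof}
Put $A_k=\tilde\pi^0_G(EG^{(k)}_+\wedge S^V)$. Then $A_0=\pi_n(S^0)$, and the map $\pi_V^G(S^0)\to A_0$ is $\res_V$. By Theorem \ref{Thm:Segal}, the cokernels of the maps $\pi^G_V(S^0)\to A_k$ form a pro-zero system. Hence there is a $k$ such that
$$\operatorname{im}(A_k\to A_0)\subset\operatorname{im}(\res_V).$$
This containment persists after localization at $p$.

Choose a $(k+1)$-connected closed manifold $E$ with a free $G$-action. For example, embed $G$ in $U(d)$ and take the Stiefel manifold of $d$-frames in a large complex vector space. There is an equivariant map $EG^{(k)}\to E$.

Let $x$ be $V$-extendible. Since $T(E)$ is a finite connected complex, an extension $T(E)\to SF_{(p)}$ of $x$ determines a class in $\tilde\pi^0(T(E))_{(p)}$. By \eqref{Eqn:Free}, this is a class in $\tilde\pi^0_G(E_+\wedge S^V)_{(p)}$. Its pullback to $(A_k)_{(p)}$ maps to $\pm x$ in $(A_0)_{(p)}$, and the lemma follows.
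\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Lift}]
Let $p$ be a prime, and assume that $\alpha(\Sigma)=0$ if $p=2$. By Proposition \ref{Prop:Borel}, the class $\nu(\Sigma)$ is $V$-extendible. Therefore so is $x_p=(r_p)_*\nu(\Sigma)$. By Lemma \ref{Lem:Segal}, $x_p$ lies in the image of $(\res_V)_{(p)}$.

The group $\pi_n(S^0)$ is finite. Thus $x_p$, regarded as an element of its $p$-primary summand, lies in the image of $\res_V$. By Lemma \ref{Lem:Rep}, it represents the $p$-primary part of $PT(\Sigma)$. Summing over the relevant primes proves both assertions.
\end{proof}

\section{Actions with two-dimensional fixed set}\label{Sec:Two}

Let $G$, $m$, and $V=\R^2\oplus W$ be as in Theorem \ref{Thm:Two}. Since $m$ is odd, $n$ is even. We have an equivariant decomposition
$$S^V=S(\R^3\oplus W)=\big(S^2\times D(W)\big)\cup\big(D^3\times S(W)\big).$$
Let $L=S(W)/G$, a lens space of dimension $n-3$, and put
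$$Z=(D^3\times L)/(S^2\times L)=S^3\wedge L_+.$$
Collapsing $S^2\times D(W)$ and passing to orbits defines a map $\tau:S^n\to Z$. We show that both the geometric problem and the stable problem are governed by $\tau$.

\subsection{Changing the smooth structure on the free part}

We use smoothing theory in the following form \cite[Essay IV]{KS77}. Let $M$ be a compact smooth manifold of dimension at least six. Concordance classes of smooth structures on $M$ which agree with the given one near $\partial M$ correspond bijectively to $[M/\partial M,TOP/O]$. The correspondence is natural for covering maps and for extension across codimension zero inclusions. It identifies $\Theta_n$ with $\pi_n(TOP/O)$, and it identifies $\nu$ with the map induced by $TOP/O\to F/O$.

Let $R\subset\Theta_n$ be the image of $\tau^*:[Z,TOP/O]\to\pi_n(TOP/O)$.

\begin{lem}\label{Lem:Smooth}
Every $\Sigma\in R$ satisfies condition (3) of Theorem \ref{Thm:Two}. Moreover, $R$ contains $m\Theta_n$.
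\end{lem}

\begin{proof}
A class $z\in[Z,TOP/O]$ gives a smooth structure on $D^3\times L$ which is standard near the boundary. Pull it back to $D^3\times S(W)$. The group $G$ acts smoothly for the new structure, since it acts by deck transformations.

Gluing in $S^2\times D(W)$ with its standard structure gives a smooth structure on the topological $G$-manifold $S^V$. The action is smooth for this structure, and the structure is standard near the fixed set. By naturality, its class in $\Theta_n$ is $\tau^*z$.

For the last assertion, let $Z\to S^n$ be the collapse onto the top cell. Its composite with $\tau$ has degree $\pm m$.
\end{proof}

\subsection{Comparison with the stable stem}

The complex $Z$ is finite and connected, so $\tilde\pi^0(Z)=[Z,SF]$ is a finite group. Since $Z$ is a suspension, maps of targets induce homomorphisms on $[Z,-]$.

\begin{lem}\label{Lem:FreePart}
Every element of odd order in the image of $\res_V$ has the form $\tau^*y$ for some $y\in[Z,SF]$ of odd order.
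\end{lem}

\begin{proof}
The cofiber sequence $S^2\to S^V\to S^3\wedge S(W)_+$ and the isomorphism \eqref{Eqn:Free} give an exact sequence
$$\tilde\pi^0(Z)\to\pi_V^G(S^0)\to\pi_2^G(S^0).$$
The composite of the first map with $\res_V$ is $\tau^*$. By the tom Dieck splitting \cite[Ch.~V]{LMS86},
$$\pi_2^G(S^0)\cong\bigoplus_{H\leq G}\pi^s_2(B(G/H)_+).$$
After inverting $2$, the first and second stable stems vanish. The summand indexed by $H$ then becomes $H_2(G/H;\z[1/2])$, which is zero because $G/H$ is cyclic. So the first map is onto after inverting $2$. Taking the odd-primary part of a preimage proves the lemma.
\end{proof}

\begin{lem}\label{Lem:Top}
If $y\in[Z,SF]$ has odd order, then $q_*y\in[Z,F/O]$ lifts to $[Z,TOP/O]$.
\end{lem}

\begin{proof}
By the fiber sequence $TOP/O\to F/O\to F/TOP$, it is enough to show that $[Z,F/TOP]$ has no odd torsion. Sullivan's equivalence $(F/TOP)[1/2]\simeq BO[1/2]$ \cite[Ch.~4]{MM79} identifies $[Z,F/TOP][1/2]$ with $KO^{-3}(L)[1/2]$.

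In the Atiyah--Hirzebruch spectral sequence for this group, the contributing terms are $H^j(L;\z[1/2])$ with $j\equiv 1\bmod 4$. The odd-degree cohomology of $L$ vanishes below the top degree. So there is at most one nonzero term, and it is isomorphic to $\z[1/2]$.

No differential hits this term. Indeed, the cohomology of $L$ in intermediate degrees is torsion, and the classes in degree zero survive because a point is a retract of $L$. Hence $KO^{-3}(L)[1/2]$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Two}]
Condition (3) implies (1) by definition, and (1) implies (2) by Theorem \ref{Thm:Lift}.

Assume (2). Write $\Sigma=\Sigma'+\Sigma''$ in $\Theta_n$, where $\Sigma'$ has odd order and the order of $\Sigma''$ is a power of $2$. Passing to an odd-primary part, we may represent $PT(\Sigma')$ by an element $x$ of odd order in the image of $\res_V$.

By Lemma \ref{Lem:FreePart}, $x=\tau^*y$ with $y$ of odd order. By Lemma \ref{Lem:Top}, $q_*y$ has a lift $z\in[Z,TOP/O]$. Then
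$$\nu(\tau^*z)=q_*\tau^*y=q_*x=\nu(\Sigma').$$
The kernel of $\nu$ is $bP_{n+1}$, which vanishes because $n$ is even \cite{KM63}. Hence $\Sigma'=\tau^*z$ lies in $R$.

Since $m$ is odd, $\Sigma''$ lies in $m\Theta_n\subset R$. Therefore $\Sigma\in R$, and Lemma \ref{Lem:Smooth} gives (3).
\end{proof}

\begin{thebibliography}{AHJM88}

\bibitem[AHJM88]{AHJM88} J.~F. Adams, J.-P. Haeberly, S.~Jackowski, and J.~P. May, \emph{A generalization of the Segal conjecture}, Topology 27 (1988).

\bibitem[Bro72]{Bro72} W.~Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.

\bibitem[Car84]{Car84} G.~Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. 120 (1984).

\bibitem[Ewi76]{Ewi76} J.~Ewing, \emph{Spheres as fixed point sets}, Quart. J. Math. Oxford 27 (1976).

\bibitem[HH68]{HH68} W.-C. Hsiang and W.-Y. Hsiang, \emph{Some problems in differentiable transformation groups}, Proceedings of the Conference on Transformation Groups (New Orleans, 1967), Springer, 1968.

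\bibitem[KM63]{KM63} M.~Kervaire and J.~Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. 77 (1963).

\bibitem[KS77]{KS77} R.~Kirby and L.~Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, 1977.

\bibitem[KQW26]{KQW26} N.~J. Kuhn, J.~D. Quigley, and O.~H. Wang, \emph{Exotic representation spheres}, arXiv:2612.27664.

\bibitem[LMS86]{LMS86} L.~G. Lewis, J.~P. May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[MM79]{MM79} I.~Madsen and R.~J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Studies 92, 1979.

\bibitem[May77]{May77} J.~P. May, \emph{$E_\infty$ ring spaces and $E_\infty$ ring spectra}, Lecture Notes in Math. 577, Springer, 1977.

\bibitem[Sch75]{Sch75} R.~Schultz, \emph{Differentiable group actions on homotopy spheres. I. Differential structure and the knot invariant}, Invent. Math. 31 (1975).

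\bibitem[Sch79]{Sch79} R.~Schultz, \emph{Spherelike $G$-manifolds with exotic equivariant tangent bundles}, Studies in Algebraic Topology, Academic Press, 1979.

\end{thebibliography}

\end{document}
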